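\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\Delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Twisted Alexander vanishing groups]{A short proof of the
characterization of twisted Alexander vanishing groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishikawa, Morifuji, and Suzuki determined the finite groups whose regular
representation gives some knot a vanishing twisted Alexander polynomial. They
are the groups that are normally generated by one element and whose commutator
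subgroup is not of prime power order. We give a short proof of this theorem.
The existence of the knot is reduced to the inequality $1/p+1/q<1$ for two
distinct primes, with no case distinction and no structure theory of finite
groups beyond Cauchy's theorem.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The Alexander polynomial of a knot takes the value $\pm1$ at $t=1$, so it
cannot be zero. Its twisted version, due to Lin~\cite{Lin} and
Wada~\cite{Wada}, behaves differently. Write $G(K)$ for the group of a knot $K$
in $S^3$. An epimorphism $f$ of $G(K)$ onto a finite group $G$, followed by the
regular representation $\rho$ of $G$, determines a twisted Alexander polynomial
$\D_K^{\rho\circ f}(t)$. Friedl and Vidussi~\cite{FV} proved that for every
non-fibered knot $K$ one can choose $G$ and $f$ so that this polynomial is
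zero.

One may then fix the group and let the knot vary. Following Ishikawa, Morifuji,
and Suzuki~\cite{IMS}, we say that a finite group $G$ is a \textit{twisted
Alexander vanishing (TAV) group} if $\D_K^{\rho\circ f}(t)=0$ for some knot $K$
and some epimorphism $f\colon G(K)\to G$. The purpose of this paper is to give a
short proof of their characterization of these groups. We write $G'$ for the
commutator subgroup of $G$, and count the trivial group as a $p$-group.

\begin{theorem}[{\cite[Theorem~1.5]{IMS}}]\label{thm:main}
The TAV groups are exactly the finite groups $G$ such that $G$ is the normal
closure of one element and $G'$ is not a $p$-group for any prime $p$.
\end{theorem}

The lower bound of \cite[Theorem~1.2(i)]{IMS} then follows without going
through a list of small groups.

\begin{corollary}\label{cor:24}
Every TAV group has order at least $24$.
\end{corollary}

The original proof of Theorem~\ref{thm:main} first turns vanishing into a
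lifting problem, and then into a question on ideals in the group ring of an
infinite group. That question is answered with results of
Gruenberg~\cite{Gru} on powers of augmentation ideals and on minimal groups not
of prime power order. The latter groups are of two types, and each type needs
its own argument. The same authors have since reproved both halves of the
theorem. They deduce non-vanishing from a formula for
$\D_K^{\rho\circ f}(t)$ modulo $p$ \cite[Corollary~1.5]{IMSext}. They obtain
vanishing from a satellite construction \cite[Section~3.1]{IMSII},
\cite[Section~4.1]{IMSgp}. This construction still rests on Gruenberg's two
types, and treats one by a Mayer--Vietoris computation and the other by the
lifting criterion.

The new point here is that any two elements $a,b\in G'$ of distinct prime orders
$p,q$ suffice, whatever subgroup they generate. Since $1/p+1/q<1$, a dimension
count gives a nontrivial translation $\tau$ of the regular representation with
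\[
(\tau a)^p=(\tau b)^q=1.
\]
These relations force $\tau$ to die in every quotient in which $a$ and $b$ die.
So $\tau$ can be adjoined to a group containing $a$ and $b$ without destroying
normal generation by one element. This observation replaces the ideal theory,
Gruenberg's results, and the satellite construction.

The other ingredients come from earlier work. The plan of realizing an affine
group as a quotient of a knot group by the theorem of
Gonz\'alez-Acu\~na~\cite{GA} and Johnson~\cite{Joh} is that of \cite{IMS}.
Lemma~\ref{lem:crossed} is the cohomological form of the lifting criterion
\cite[Theorem~4.2]{IMS}; see also \cite[Proposition~1]{Wada}. Our proof of
non-vanishing is a shortened version of the triangularization modulo $p$ in
\cite{IMSext}, which has precursors in \cite{BF} and \cite{FP}. Apart from
textbook facts, the only result we use without proof is the theorem of
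Gonz\'alez-Acu\~na and Johnson, which the earlier proofs use as well.

Section~2 collects the definitions, two elementary lemmas, and that theorem.
Theorem~\ref{thm:main} and Corollary~\ref{cor:24} are proved in Section~3.
Section~4 contains two examples and a quantitative refinement.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Twisted Alexander polynomials}

Let $K$ be an oriented knot with exterior $E_K$ and meridian $m\in G(K)$, and
let $\phi\colon G(K)\to\Z$ be the abelianization with $\phi(m)=1$. For a finite
group $G$, consider the group rings
\[
R=\Z[t^{\pm1}][G]\ \subset\ V=\Q(t)[G].
\]
An epimorphism $f\colon G(K)\to G$ gives a homomorphism
\[
\Phi\colon G(K)\to R^\times,\qquad \Phi(x)=t^{\phi(x)}f(x).
\]
Through $\Phi$, the group $G(K)$ acts on $R$ and on $V$ by right and by left
multiplication. We use the right action for homology and the left action for
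cohomology. Let $C_*$ be the cellular chain complex of the universal covering of
$E_K$. The \textit{twisted Alexander polynomial} $\D_K^{\rho\circ f}(t)$ is the
order of the finitely generated $\Z[t^{\pm1}]$-module
\[
H_1(E_K;R)=H_1(R\otimes_{\Z[G(K)]}C_*).
\]
It is zero precisely when this module is not torsion.

A map $d\colon G(K)\to V$ is a \textit{crossed homomorphism} if
\[
d(xy)=d(x)+\Phi(x)d(y)\qquad(x,y\in G(K)).
\]
It is \textit{principal} if there is $w\in V$ with $d(x)=(\Phi(x)-1)w$ for all
$x$.

\begin{lemma}\label{lem:crossed}
We have $\D_K^{\rho\circ f}(t)=0$ if and only if there is a non-principal
crossed homomorphism $G(K)\to V$.
\end{lemma}

\begin{proof}
Since $\Q(t)$ is the field of fractions of $\Z[t^{\pm1}]$, the polynomial is
zero if and only if $H_1(E_K;V)\neq0$. The pairing that sends $(u,w)\in V\times
V$ to the coefficient of the identity in $uw$ identifies the $\Q(t)$-dual of the
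right module $V$ with the left module $V$. Hence the dual of the complex
$V\otimes_{\Z[G(K)]}C_*$ is $\mathrm{Hom}_{\Z[G(K)]}(C_*,V)$, and the dual of
$H_1(E_K;V)$ is $H^1(E_K;V)=H^1(G(K);V)$. This is the space of crossed
homomorphisms modulo principal ones \cite[Chapter~IV, \S2]{Bro}.
\end{proof}

\subsection{Representations of finite groups}

We need one standard fact in characteristic $p$.

\begin{lemma}\label{lem:triangular}
Let $G$ be a finite group such that $G'$ is a $p$-group, and let $k$ be an
algebraic closure of $\F_p$. Every finite-dimensional representation $W$ of $G$
over $k$ is upper triangular in a suitable basis.
\end{lemma}

\begin{proof}
By induction on $\dim W$, it is enough to find a common eigenvector when
$W\neq0$. The $\F_p$-span of the $G'$-orbit of a nonzero vector is a finite
$G'$-set of cardinality divisible by $p$. The number of its fixed points is
therefore divisible by $p$, so $0$ is not the only one. Thus $W^{G'}\neq0$. The
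group $G$ preserves $W^{G'}$ and acts on it by commuting operators, which have a
common eigenvector.
\end{proof}

\subsection{Quotients of knot groups}

A knot group is finitely generated and is the normal closure of a meridian.
Both properties pass to quotients, and the converse is classical.

\begin{theorem}[Gonz\'alez-Acu\~na~\cite{GA}, Johnson~\cite{Joh}]\label{thm:GAJ}
If a finitely generated group $\Gamma$ is the normal closure of one element,
then there are a knot $K$ in $S^3$ and an epimorphism $G(K)\to\Gamma$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof}

We prove the two halves of Theorem~\ref{thm:main} in turn, and then
Corollary~\ref{cor:24}.

\subsection{Non-vanishing of twisted Alexander polynomials}

Let $f\colon G(K)\to G$ be an epimorphism with $\D_K^{\rho\circ f}(t)=0$. Then
$G$ is the normal closure of $f(m)$. Suppose, for a contradiction, that $G'$ is
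a $p$-group.

By Lemma~\ref{lem:crossed}, there is a non-principal crossed homomorphism $d$.
The element $\Phi(m)-1$ is invertible in $V$, because it divides
$\Phi(m)^{|G|}-1=t^{|G|}-1$. After subtracting a principal crossed homomorphism,
we may therefore assume that $d(m)=0$, and still $d\neq0$. As $G(K)$ is finitely
generated, we can rescale $d$ so that its values lie in $R$ but not all in $pR$.
Reduction modulo $p$ now gives a nonzero crossed homomorphism
$\bar d\colon G(K)\to k[t^{\pm1}][G]$ with $\bar d(m)=0$, where $k$ is an
algebraic closure of $\F_p$.

By Lemma~\ref{lem:triangular}, choose a basis of $k[G]$ in which left
multiplication by $G$ is upper triangular. Let
$\delta\colon G(K)\to k[t^{\pm1}]$ be the last coordinate of $\bar d$ that is
not identically zero. The corresponding diagonal entry is a homomorphism
$G(K)\to k^\times$, so it equals $x\mapsto\lambda^{\phi(x)}$ for some
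$\lambda\in k^\times$. Hence
\[
\delta(xy)=\delta(x)+(\lambda t)^{\phi(x)}\delta(y),\qquad \delta(m)=0.
\]
Divide $\delta$ by the highest power of $\lambda t-1$ that divides all its
values, and then put $t=\lambda^{-1}$. The result is a nonzero homomorphism from
$G(K)$ to the additive group of $k$ that kills $m$. This is impossible, since
$G(K)$ is the normal closure of $m$. \qed

\subsection{Vanishing of twisted Alexander polynomials}\label{sub:vanishing}

Conversely, suppose that $G$ is generated by one conjugacy class $C$ and that
$G'$ is not of prime power order. By Cauchy's theorem, $G'$ contains elements
$a$ and $b$ of distinct prime orders $p$ and $q$. Put
\[
N_a=1+a+\dots+a^{p-1},\qquad N_b=1+b+\dots+b^{q-1}.
\]
Left multiplication by $N_a$ sends $g\in G$ to the sum of the coset
$\la a\ra g$, so it has rank $|G|/p$ on $V$. Likewise $N_b$ has rank $|G|/q$.
Since $|G|/p+|G|/q<|G|=\dim V$, there is a vector $v\in V$ with
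\begin{equation}\label{eq:v}
v\neq0,\qquad N_av=N_bv=0.
\end{equation}

Let $\tilde G\subset G\times\la t\ra$ be the subgroup generated by the elements
$tc$ with $c\in C$. It projects onto $G$, and $t$ is central. Therefore the
generators $tc$ are conjugate in $\tilde G$, and $\tilde G$ contains $G'$. We
let $\tilde G$ act on $V$ by left multiplication, and define $\Gamma$ to be the
group of affine transformations of $V$ generated by $\tilde G$ and the
translation $\tau(u)=u+v$.

The group $\Gamma$ is finitely generated, and we claim that it is the normal
closure of any one generator $tc$. By \eqref{eq:v},
\[
(\tau a)^p(u)=u+N_av=u,\qquad (\tau b)^q(u)=u+N_bv=u\qquad(u\in V).
\]
Killing $tc$ kills all of $\tilde G$, including $a$ and $b$. The relations
$(\tau a)^p=(\tau b)^q=1$ then become $\tau^p=\tau^q=1$, so $\tau$ is killed
too. This proves the claim.

Theorem~\ref{thm:GAJ} now provides a knot $K$ and an epimorphism
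$\Psi\colon G(K)\to\Gamma$. Each $\Psi(x)$ can be written uniquely as
\[
\Psi(x)(u)=t^{\phi(x)}f(x)\,u+d(x)
\]
with $\phi(x)\in\Z$, $f(x)\in G$, and $d(x)\in V$. The maps
$f\colon G(K)\to G$ and $\phi\colon G(K)\to\Z$ are epimorphisms, because
$\tilde G$ projects onto both factors. In particular, $\phi$ is the
abelianization for one of the two orientations of $K$. The identity
$\Psi(xy)=\Psi(x)\Psi(y)$ shows that $d$ is a crossed homomorphism. Choose $x_0$
with $\Psi(x_0)=\tau$. Then $\Phi(x_0)=1$ but $d(x_0)=v\neq0$, so $d$ is not
principal. By Lemma~\ref{lem:crossed}, $\D_K^{\rho\circ f}(t)=0$. \qed

\subsection{Proof of Corollary~\ref{cor:24}}

Suppose that $G$ is a TAV group of order less than $24$. Then $G$ is solvable,
so $G'\neq G$ and $|G'|<12$. By Theorem~\ref{thm:main}, $|G'|$ is $6$ or $10$,
and $G/G'$ is cyclic. The unique subgroup $N$ of index two in $G'$ is normal in
$G$. The normal subgroup $G'/N$ of $G/N$ has order two, so it is central, and
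the quotient by it is cyclic. Hence $G/N$ is abelian and $G'\subset N$, a
contradiction. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remark}

The two smallest TAV groups represent the two cases that earlier proofs had to
separate.

\begin{example}
For $G=S_4$, take $a=(12)(34)$ and $b=(123)$, which generate $G'=A_4$. Then
$N_av=N_bv=0$ is a system of $12+8$ linear equations in $24$ unknowns. For the
dihedral group of order $30$, take rotations $a$ and $b$ of orders $3$ and $5$,
which generate the cyclic group $G'$. There are $10+6$ equations in $30$
unknowns, and $v=(1-a)(1-b)$ is a nonzero solution.
\end{example}

The same count also shows that the twisted Alexander module can be far from
torsion.

\begin{remark}
In Subsection~\ref{sub:vanishing}, the common kernel of $N_a$ and $N_b$ is a
right ideal of the semisimple algebra $V$, so we may choose $v$ to generate it.
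For each $r\in V$, the map $x\mapsto d(x)r$ is a crossed homomorphism with value
$vr$ at $x_0$, while principal crossed homomorphisms vanish at $x_0$. Hence
$\dim H^1(G(K);V)\geq\dim vV$. For the resulting knot,
\[
\operatorname{rank}_{\Z[t^{\pm1}]}H_1(E_K;R)
\ \geq\ \Bigl(1-\frac1p-\frac1q\Bigr)|G|\ \geq\ \frac{|G|}{6}.
\]
\end{remark}

We have made no attempt to control the size of the knot supplied by
Theorem~\ref{thm:GAJ}. For drawing examples, the satellite construction of
\cite{IMSII,IMSgp} remains more convenient. This suggests the following problem.

\begin{problem}
For a TAV group $G$, estimate in terms of $|G|$ the least crossing number of a
knot $K$ admitting an epimorphism $f\colon G(K)\to G$ with
$\D_K^{\rho\circ f}(t)=0$.
\end{problem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
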